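\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[A priori estimates without curvature assumptions]{A priori estimates of the degenerate Monge-Amp\`ere and Hessian equations on arbitrary compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact K\"ahler manifold of dimension $m\ge2$. We prove that the Laplacian of a solution of $\det(g_{i\bar j}+\phi_{i\bar j})=f\det(g_{i\bar j})$ is bounded in terms of $(M,g)$ and $\inf_M\Delta f^{1/(m-1)}$ alone. This removes the curvature hypothesis from a theorem of Picard. The same estimate is proved for every complex $k$-Hessian equation, $2\le k\le m$, with the optimal exponent $1/(k-1)$. No positive lower bound and no modulus of continuity for $f$ enter the estimate.
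\end{abstract}

\maketitle

\section{Introduction}

The Laplacian estimate of Aubin \cite{aubin} and Yau \cite{yau} is a central step in the solution of the complex Monge-Amp\`ere equation
\begin{equation}\label{ma}
\det(g_{i\bar j}+\phi_{i\bar j})=f\det g_{i\bar j}
\end{equation}
on a compact K\"ahler manifold $(M,g)$ of dimension $m\geq 2$. For positive $f$, weaker assumptions than theirs are now known to suffice. Chen and He \cite{chen_he} need only $\log f\in W^{1,p}$ with $p>2m$, and Li, Wang and Zheng \cite{lwz} have recently treated positive H\"older continuous densities. When $f$ may vanish, the behaviour of $f$ near its zeros becomes decisive.

We treat \eqref{ma} as the case $k=m$ of the complex Hessian equation
\begin{equation}\label{eq}
\sigma_k(\lambda)=f,\qquad 2\le k\le m .
\end{equation}
Here $\lambda=(\lambda_1,\dots,\lambda_m)$ are the eigenvalues of $g_{i\bar j}+\phi_{i\bar j}$ with respect to $g$, and $\sigma_k$ is the $k$-th elementary symmetric function. Our aim is to bound $\Delta\phi$ under the single assumption
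\begin{equation}\label{cond}
\Delta h\ge -A,\qquad h:=f^{\frac1{k-1}} .
\end{equation}

A condition of this kind appears in the work of P.~Guan \cite{guan} on the real Monge-Amp\`ere equation. For \eqref{ma}, B\l ocki obtained the estimate when $h\in C^{1,1}$ \cite{blocki03}, and later \cite{blocki09} when
$$\Delta h-\frac{|\nabla h|^2}{h}\ge -A .$$
Picard \cite{picard} removed the gradient term from this condition on manifolds of nonnegative orthogonal bisectional curvature. He left open whether the curvature hypothesis is needed, and dispensed with it when $m=2$ and $f^{1/2}$ is Lipschitz.

For $k<m$, Hou \cite{hou} gave an estimate in terms of $\inf\Delta f^{1/k}$, also under a nonnegativity assumption on the bisectional curvature. On general K\"ahler manifolds, Hou, Ma and Wu \cite{hmw} assume $f^{1/k}\in C^2$, Dinew, Pli\'s and Zhang \cite{dpz} assume $h\in C^{1,1}$, and Lyu \cite{lyu} assumes $h^{3/2}\in C^{2,1}$ and $k\ge5$.

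\begin{defi}
Let $\Gamma_k=\{\lambda\in\mathbb R^m:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}$. A function $\phi\in C^2(M)$ is admissible if $\lambda\in\Gamma_k$ at every point. For $k=m$ this says that $(g_{i\bar j}+\phi_{i\bar j})$ is positive definite.
\end{defi}

Our main result requires no curvature hypothesis and covers all $k$.

\begin{thm}\label{main}
Let $(M,g)$ be a compact connected K\"ahler manifold without boundary, of dimension $m$, and let $2\le k\le m$. Let $\phi\in C^4(M)$ be an admissible solution of \eqref{eq}, where $f>0$ and $\Delta f^{\frac1{k-1}}\ge-A$. Then
$$(\sup_M\phi-\inf_M\phi)+\|\nabla\phi\|_\infty+\|\partial\bar\partial\phi\|_\infty\le C,$$
where $C$ depends only on $(M,g)$, $k$ and $A$.
\end{thm}

The case $k=m$ answers Picard's question.\footnote{We do not use the estimate of \cite{picard}. In the arXiv version of its proof, $g'^{i\bar i}|\phi_i|^2$ is replaced by the larger quantity $|\nabla\phi|^2\sum g'^{i\bar i}$ in a term whose coefficient $\alpha''+(\alpha')^2$ is negative for the function $\alpha$ chosen there. Theorem \ref{main} confirms the statement independently of this step.} Each hypothesis on $f$ quoted above from \cite{blocki03,blocki09,hou,hmw,dpz,lyu} implies \eqref{cond}. For the last one, this is \cite[Lemma 3.1]{lyu} with $\alpha=1/3$, so the restriction $k\ge5$ is removed as well. The exponent $1/(k-1)$ cannot be increased; see \cite{dpz} and Proposition \ref{sharp} below.

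By approximation, we obtain the following regularity theorem for the degenerate equation.

\begin{thm}\label{weak}
Let $(M,g)$ and $k$ be as in Theorem \ref{main}. Let $h\ge0$ be an integrable function with $\Delta h\ge-A$ in the sense of distributions, and suppose that $f=h^{k-1}$ satisfies $\int_Mf=\binom mk\Vol(M)$. Then there is a function $\phi$, belonging to $W^{2,q}(M)$ for all $q<\infty$, such that $\lambda\in\overline{\Gamma}_k$ and $\sigma_k(\lambda)=f$ almost everywhere. It satisfies the estimate of Theorem \ref{main}.
\end{thm}

For instance, $h$ can be a constant multiple of $\max(\psi,0)$, where $\psi$ is any quasi-plurisubharmonic function that is positive somewhere. Such a density may be discontinuous and may vanish on an open set.

The difficulty is that \eqref{cond} gives no pointwise control of $\nabla f$. With $T=m+\Delta\phi$, the differential inequality for $\log T$ contains terms of size $|\nabla f||\nabla\log T|/T$. The curvature forces us to add a function $\beta$ to $\log T$, and these terms then survive at a maximum of $w=\log T+\beta$. We therefore integrate, as Chen and He \cite{chen_he} do in the non-degenerate case. We show that the critical part of the bad terms is exactly a constant multiple of $\langle\nabla f,\nabla w\rangle/T$, and that it has a favourable sign after integration by parts. The remainder is controlled by a Caccioppoli inequality for $h$, and a De Giorgi iteration weighted by powers of $h$ completes the estimate.

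Our choice of $\beta$ follows Hou, Ma and Wu \cite{hmw}. The use of the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$ is as in Guan, Li and Li \cite{gll}. The gradient bound comes from the blow-up argument of Dinew and Ko\l odziej \cite{dk17}.

We do not bound the full real Hessian of $\phi$. We also leave open the extension to Hermitian metrics, since our integration by parts uses the K\"ahler condition.

\section{Preliminaries}

Throughout, $\phi$ and $f$ are as in Theorem \ref{main}. The letters $C$ and $c$ denote positive constants depending only on $(M,g)$, $k$ and $A$; we say that they are under control. Integrals are taken with respect to the volume form of $g$. For real functions we write
$$\Delta u=g^{i\bar j}u_{i\bar j},\qquad \langle\nabla u,\nabla v\rangle=\re\,(g^{i\bar j}u_iv_{\bar j}),$$
so that $\int v\Delta u=-\int\langle\nabla u,\nabla v\rangle$. We set
$$g'_{i\bar j}=g_{i\bar j}+\phi_{i\bar j},\qquad T=m+\Delta\phi=\sigma_1(\lambda),\qquad N=\sup_MT .$$
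Pointwise computations are made in normal coordinates for $g$ in which $g'$ is diagonal at the given point.

Let $(\lambda|i)$, $(\lambda|ij),\dots$ denote $\lambda$ with the indicated entries deleted, and put
$$a_i=\sigma_{k-1}(\lambda|i),\qquad b_{ij}=\sigma_{k-2}(\lambda|ij)\quad(i\ne j),\qquad \F=\sum_ia_i .$$
As usual $\sigma_0=1$, and $\sigma_r=0$ if $r<0$ or if $r$ exceeds the number of variables. We use the following standard facts about $\lambda\in\Gamma_k$; see \cite{wang,gll}. We have $(\lambda|i)\in\Gamma_{k-1}$, so $a_i>0$ and $b_{ij}>0$. The functions $\log\sigma_k$ and $(\sigma_k/\sigma_1)^{1/(k-1)}$ are concave on $\Gamma_k$. Moreover,
\begin{equation}\label{basic}
|\lambda_i|\le T,\qquad f\le CTa_i,\qquad \F\ge c\,T^{\frac1{k-1}}h^{k-2}.
\end{equation}
We also need the identities
\begin{gather}
\sum_ia_i\lambda_i=kf,\qquad \sum_{j\ne i}b_{ij}\lambda_j=(k-1)a_i,\qquad a_l-a_i=(\lambda_i-\lambda_l)b_{il},\label{id1}\\
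\sum_{i\ne l}b_{il}\lambda_i^2=\sigma_1(\lambda|l)\,a_l-k\sigma_k(\lambda|l)=Ta_l+(k-1)\lambda_la_l-kf.\label{id2}
\end{gather}
Finally, if $\mu\in\Gamma_r$ with $r\ge1$, and $i\ne j$, then
\begin{equation}\label{newton}
\sigma_{r-1}(\mu|ij)^2\le r\,\sigma_{r-1}(\mu|i)\,\sigma_{r-1}(\mu|j).
\end{equation}
Indeed, with $s_t=\sigma_t(\mu|ij)$ we have
$$\sigma_{r-1}(\mu|i)\,\sigma_{r-1}(\mu|j)=\sigma_r(\mu)s_{r-2}+s_{r-1}^2-s_rs_{r-2}.$$
Here $s_{r-2}\ge0$, and $s_rs_{r-2}\le\frac{r-1}rs_{r-1}^2$ by Newton's inequality.

Let $L$ be the linearization of \eqref{eq}. At a point, $Lu=\sum a_iu_{i\bar i}$, and we write $|\nabla u|_a^2=\sum a_i|u_i|^2$. If $\omega$ and $\omega'$ are the forms associated with $g$ and $g'$, then $(Lu)\,\omega^m$ is a constant multiple of $\sqrt{-1}\,\partial\bar\partial u\wedge\omega'^{\,k-1}\wedge\omega^{m-k}$. Both forms are closed, so
\begin{equation}\label{ibp}
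\int v\,Lu=-\int|\nabla v|_a^2\qquad\text{for }v=(u-t)_+,\ t\in\mathbb R.
\end{equation}

Closedness also gives $\int f=\binom mk\Vol(M)$, and hence $\int h\le C$. By \eqref{cond} and Green's formula,
\begin{equation}\label{hbound}
h\le C.
\end{equation}
The oscillation of an admissible solution is bounded in terms of $(M,g)$ and $\sup f$ \cite{yau,dk14}. After adding a constant, we may thus assume that $0\le\phi\le\Lambda$, with $\Lambda\ge1$ under control.

Since $T>0$ has average $m$, we have $N\ge m$ and $|\Delta\phi|\le N$. Let $\nabla^2\phi$ be the real Hessian. The Calder\'on-Zygmund inequality gives
\begin{equation}\label{cz}
\|V\|_{L^q}\le C_q\quad(1<q<\infty),\qquad V:=1+\frac{|\nabla^2\phi|}{N}.
\end{equation}

\section{Second Order Estimate}

The main step towards Theorem \ref{main} is the following.

\begin{prop}\label{second}
Under the hypotheses of Theorem \ref{main},
$$\sup_M\,(m+\Delta\phi)\le C\Big(1+\sup_M|\nabla\phi|^2\Big).$$
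\end{prop}

We begin with an algebraic lemma. Its last inequality lets us work with the trace when $k<m$, in place of the largest eigenvalue used in \cite{hmw,dpz}. This is what allows us to assume a bound on $\Delta h$ only.

\begin{lem}\label{alg}
Let $\lambda\in\Gamma_k$ and fix an index $l$. For $\zeta\in\mathbb C^m$ with $\sum\zeta_i=0$, put
\begin{align*}
p&=\sum_ia_i\zeta_i,& D&=-\sum_{i\ne j}b_{ij}\zeta_i\bar\zeta_j+\frac{k-2}{k-1}\frac{|p|^2}f,\\
X&=\sum_{i\ne l}b_{il}\lambda_i\zeta_i,& G&=\sum_{i\ne l}b_{il}|\zeta_i|^2 .
\end{align*}
Then $D\ge0$, $|X|^2\le kTa_lG$, and
\begin{equation}\label{Xest}
|X|^2\le C|p|^2+C|\lambda_l|a_l(D+G).
\end{equation}
\end{lem}

\begin{proof}
All three statements compare Hermitian forms with real coefficients, so we may take $\zeta$ real. Dots will denote derivatives at $\lambda$ in the direction $\zeta$. Thus
$$p=\dot\sigma_k,\qquad D=-\ddot\sigma_k+\frac{k-2}{k-1}\frac{p^2}f .$$
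Since $\sigma_1$ is constant in this direction, $\sigma_k^{1/(k-1)}$ is concave along it. This says that $D\ge0$. The bound $X^2\le kTa_lG$ follows from the Cauchy-Schwarz inequality, \eqref{id2} and $|\lambda_l|\le T$.

By the last identity in \eqref{id1} and $\sum\zeta_i=0$,
$$X=\sum_i(a_l-a_i)\zeta_i+\lambda_l\sum_{i\ne l}b_{il}\zeta_i=-p+Y,\qquad Y:=\lambda_l\dot a_l .$$
It is therefore enough to prove \eqref{Xest} with $Y$ in place of $X$.

\emph{Case 1: $|\lambda_l|\sigma_{k-2}(\lambda|l)\le a_l$.} Since $\sum_{i\ne l}b_{il}=(m-k+1)\sigma_{k-2}(\lambda|l)$, the Cauchy-Schwarz inequality gives $Y^2\le m|\lambda_l|a_lG$. This case includes $\lambda_l\le0$, because $a_l+\lambda_l\sigma_{k-2}(\lambda|l)=\sigma_{k-1}(\lambda)>0$.

\emph{Case 2: $\lambda_l>0$ and $a_l<\lambda_l\sigma_{k-2}(\lambda|l)$.} Fix $i\ne l$ and write $s_t=\sigma_t(\lambda|il)$. Then $s_{k-2}=b_{il}$, $s_{k-3}\ge0$, and
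$$a_i=s_{k-1}+\lambda_lb_{il},\qquad a_l=s_{k-1}+\lambda_ib_{il},\qquad \sigma_{k-2}(\lambda|l)=b_{il}+\lambda_is_{k-3}.$$
We claim that $s_{k-1}\le(k+1)\lambda_lb_{il}$. If $\lambda_i\ge0$, Newton's inequality $s_{k-1}s_{k-3}\le b_{il}^2$ gives $s_{k-1}\sigma_{k-2}(\lambda|l)\le b_{il}a_l$, and so $s_{k-1}\le\lambda_lb_{il}$. If $\lambda_i<0$, then $\sigma_{k-2}(\lambda|l)\le b_{il}$, and so $a_l\le\lambda_lb_{il}$. Now \eqref{newton} gives
$$s_{k-1}^2\le ka_ia_l\le k(s_{k-1}+\lambda_lb_{il})\lambda_lb_{il},$$
and the claim follows again.

Consequently $a_i\le(k+2)\lambda_lb_{il}$. Applying \eqref{newton} to $\lambda\in\Gamma_k$ and to $(\lambda|l)\in\Gamma_{k-1}$, we obtain for distinct $i,j,l$
$$\sigma_{k-1}(\lambda|il)^2\le C\lambda_la_lb_{il},\qquad \sigma_{k-2}(\lambda|ijl)^2\le Cb_{il}b_{jl}.$$
Up to signs, these bound the first and second partial derivatives of $S:=\sigma_k(\lambda|l)$. Hence
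\begin{equation}\label{Sest}
\dot S^2\le C\lambda_la_lG,\qquad |\ddot S|\le CG .
\end{equation}
Differentiating $\sigma_k=\lambda_la_l+S$ gives
$$p=\zeta_la_l+Y+\dot S,\qquad \ddot\sigma_k=2\zeta_l\dot a_l+\lambda_l\ddot a_l+\ddot S .$$
We eliminate $\zeta_l$ and use $a_l\ddot a_l\le\dot a_l^2$, which holds because $\log a_l$ is concave. This yields
$$\lambda_la_l\ddot\sigma_k\le2Y(p-Y-\dot S)+Y^2+\lambda_la_l\ddot S .$$
Since $-\ddot\sigma_k\le D$, we conclude that
$$Y^2\le\lambda_la_l(D+\ddot S)+2Y(p-\dot S).$$
Together with \eqref{Sest}, this proves the required bound for $Y^2$.
\end{proof}

The next lemma replaces the Aubin-Yau inequality. The exact form of the term $\langle\nabla f,\nabla w\rangle$ will be essential.

\begin{lem}\label{pointwise}
There are constants $C_0$ and $C$ under control such that, for every real function $\beta\in C^1(M)$ and $w=\log T+\beta$,
\begin{multline*}
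L\log T+C|\nabla w|_a^2+\frac{2\langle\nabla f,\nabla w\rangle}{(k-1)T}\\
\ge-C_0\F-\frac CT\Big(h^{k-2}+|\nabla\beta||\nabla f|+f|\nabla\beta|^2+\sum_l|\lambda_l|a_l|\beta_l|^2\Big).
\end{multline*}
\end{lem}

\begin{proof}
Let $\xi^l_i=\nabla_lg'_{i\bar i}$, so that $f_l=\sum_ia_i\xi_i^l$ and $T_l=\sum_i\xi_i^l$. Differentiating \eqref{eq} twice, we find
$$\Delta f=\sum_{i,l}a_i\nabla_{\bar l}\nabla_lg'_{i\bar i}+\sum_l\sum_{i\ne j}b_{ij}\Big(\xi_i^l\overline{\xi_j^l}-|\nabla_lg'_{i\bar j}|^2\Big).$$
The difference $\nabla_{\bar l}\nabla_lg'_{i\bar i}-\nabla_{\bar i}\nabla_ig'_{l\bar l}$ has absolute value $|R_{i\bar il\bar l}(\lambda_l-\lambda_i)|\le CT$. The first sum is therefore at most $LT+C_0T\F$. Among the terms $|\nabla_lg'_{i\bar j}|^2$ we keep those with $l=j$, for which $\nabla_jg'_{i\bar j}=\xi^i_j$ by the K\"ahler condition. By \eqref{cond},
\begin{equation}\label{lapf}
\Delta f\ge-(k-1)Ah^{k-2}+\frac{k-2}{k-1}\frac{|\nabla f|^2}f .
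\end{equation}
Combining these facts,
\begin{equation}\label{LT}
LT\ge-Ch^{k-2}-C_0T\F+\sum_lE_l,\qquad E_l:=Q(\xi^l,\xi^l)+\sum_{i\ne l}b_{il}|\xi_i^l|^2,
\end{equation}
where $Q$ is the Hermitian form
$$Q(\xi,\eta)=-\sum_{i\ne j}b_{ij}\xi_i\bar\eta_j+\frac{k-2}{(k-1)f}\Big(\sum_ia_i\xi_i\Big)\Big(\sum_ja_j\bar\eta_j\Big).$$

Fix $l$, let $y=T_l/T$, and write $\xi^l=y\lambda+\zeta$. Then $\sum\zeta_i=0$. In the notation of Lemma \ref{alg}, the identities \eqref{id1} give
$$p=f_l-kfy,\qquad Q(\zeta,\lambda)=-\frac p{k-1},\qquad Q(\lambda,\lambda)=-\frac{kf}{k-1}.$$
Therefore
$$Q(\xi^l,\xi^l)=D-\frac2{k-1}\re(\bar yf_l)+\frac k{k-1}f|y|^2 .$$
By \eqref{id2},
$$\sum_{i\ne l}b_{il}|\xi_i^l|^2=G+2\re(\bar yX)+\big(Ta_l+(k-1)\lambda_la_l-kf\big)|y|^2 .$$
Adding the last two identities, we get
\begin{equation}\label{El}
E_l-Ta_l|y|^2\ge D+G-\frac2{k-1}\re(\bar yf_l)-2|y||X|-k(|\lambda_l|a_l+f)|y|^2 .
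\end{equation}

Now substitute $y=w_l-\beta_l$. The two bounds for $X$ in Lemma \ref{alg} give
\begin{align*}
2|w_l||X|&\le\tfrac12G+CTa_l|w_l|^2,\\
2|\beta_l||X|&\le\tfrac12(D+G)+C|\lambda_l|a_l|\beta_l|^2+C|\beta_l||p| .
\end{align*}
We also have $|p|\le|f_l|+kf(|w_l|+|\beta_l|)$, and $|\lambda_l|a_l+f\le CTa_l$ by \eqref{basic}. Thus \eqref{El} implies
\begin{multline*}
E_l-Ta_l|y|^2\ge-\frac2{k-1}\re(\overline{w_l}f_l)-CTa_l|w_l|^2\\
-C\big(|\beta_l||f_l|+f|\beta_l|^2+|\lambda_l|a_l|\beta_l|^2\big).
\end{multline*}
Since $T\,L\log T=LT-T\sum_la_l|T_l/T|^2$, the lemma follows from \eqref{LT} on summing over $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Let $\Theta\ge1$ be a large constant under control, to be fixed in Steps 1 and 2. The constants in those steps do not depend on $\Theta$. We may assume that
\begin{equation}\label{Theta}
N\ge\Theta\Big(1+\sup_M|\nabla\phi|^2\Big),
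\end{equation}
since otherwise there is nothing to prove. We shall deduce that $N\le C$.

\medskip
\emph{Step 1: the test function.} Define
$$w=\log T+\beta,\qquad \beta=\frac{|\nabla\phi|^2}N+\psi(\phi),\qquad \psi(t)=-(C_0+3)t+\frac{t^2}{2\Lambda}.$$
On $[0,\Lambda]$ we have $-(C_0+3)\le\psi'\le-(C_0+2)$ and $\psi''=1/\Lambda$. By \eqref{Theta},
\begin{equation}\label{beta}
|\beta|\le C,\qquad|\nabla\beta|\le CN^{1/2}V .
\end{equation}
In particular $\max w\ge\log N-C$, and
$$cN\le T\le N\qquad\text{on }\Omega:=\{w>\max w-1\}.$$

Let $H_l=(\lambda_l-1)^2+\sum_j|\nabla_l\nabla_j\phi|^2$. Differentiating \eqref{eq} once and commuting derivatives gives
$$L|\nabla\phi|^2\ge\sum_la_lH_l-2|\nabla\phi||\nabla f|-C|\nabla\phi|^2\F .$$
Since $L\phi=kf-\F$, it follows that
\begin{equation}\label{Lbeta}
L\beta\ge\frac1N\sum_la_lH_l+\frac{|\nabla\phi|_a^2}\Lambda+\Big(C_0+2-\frac C\Theta\Big)\F-2N^{-1/2}|\nabla f|-Cf .
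\end{equation}
Next, $\big|\partial_l|\nabla\phi|^2\big|^2\le2|\nabla\phi|^2H_l$, so that $|\beta_l|^2\le C|\phi_l|^2+4H_l/(\Theta N)$. Using $|\lambda_l|\le T$, we can bound the last term of Lemma \ref{pointwise} on $\Omega$ by means of
$$\frac CT|\lambda_l||\beta_l|^2\le\frac{|\phi_l|^2}\Lambda+\frac{C\lambda_l^2|\phi_l|^2}{N^2}+\frac{CH_l}{\Theta N}\le\frac{|\phi_l|^2}\Lambda+\frac{C(H_l+1)}{\Theta N}.$$
Add \eqref{Lbeta} to the inequality of Lemma \ref{pointwise}, use \eqref{beta}, and take $\Theta$ large. For some $C_1>0$ under control, we obtain on $\Omega$
\begin{multline*}
Lw+C_1|\nabla w|_a^2+\frac{2\langle\nabla f,\nabla w\rangle}{(k-1)T}\\
\ge\F-C\big(N^{-1}h^{k-2}+N^{-1/2}V|\nabla f|+V^2f\big).
\end{multline*}
By \eqref{basic}, $\F\ge cN^{1/(k-1)}h^{k-2}$ on $\Omega$. As $N\ge\Theta$, this absorbs the term $CN^{-1}h^{k-2}$ when $\Theta$ is large.

Put $u=e^{C_1(w-\max w)}$ and $t_0=e^{-C_1}$. Then $\max u=1$ and $\Omega=\{u>t_0\}$. On $\Omega$,
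\begin{equation}\label{Lu}
Lu+\frac{2\langle\nabla f,\nabla u\rangle}{(k-1)T}\ge cN^{\frac1{k-1}}h^{k-2}-C\big(N^{-1/2}V|\nabla f|+V^2f\big).
\end{equation}

\medskip
\emph{Step 2: the energy inequality.} Let $t\ge t_0$ and $v=(u-t)_+$, so that $0\le v\le1$. We multiply \eqref{Lu} by $v$ and integrate.

Consider first the term containing $\langle\nabla f,\nabla u\rangle$. We have $1/T=\rho\,u^{-1/C_1}$, where $\rho=e^{\beta-\max w}$. By \eqref{beta},
$$0<\rho\le CN^{-1},\qquad|\nabla\rho|\le CN^{-1/2}V .$$
Let $\Psi(s)=\int_{t_0}^s(\tau-t)_+\,\tau^{-1/C_1}d\tau$, so that $0\le\Psi(u)\le Cv$. By \eqref{lapf}, $\Delta f\ge-Ch^{k-2}$. Therefore
\begin{align*}
\int\frac vT\langle\nabla f,\nabla u\rangle&=\int\rho\,\langle\nabla f,\nabla\Psi(u)\rangle=-\int\Psi(u)\big(\rho\Delta f+\langle\nabla f,\nabla\rho\rangle\big)\\
&\le C\int v\big(N^{-1}h^{k-2}+N^{-1/2}V|\nabla f|\big).
\end{align*}
The term $N^{-1}h^{k-2}$ is again absorbed when $\Theta$ is large, and we now fix $\Theta$. Using \eqref{ibp}, and $a_i\ge cf/N$ from \eqref{basic}, we arrive at
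\begin{multline}\label{energy0}
\frac1N\int f|\nabla v|^2+N^{\frac1{k-1}}\int h^{k-2}v\\
\le C\int v\big(N^{-1/2}Vh^{k-2}|\nabla h|+V^2f\big).
\end{multline}

To control $\nabla h$ we use \eqref{cond} once more. Set
$$I=\int h^{k-\frac52}|\nabla h|^2v^2,\qquad J=\int\big(f|\nabla v|^2+h^{k-2}v\big).$$
Multiplying $\Delta h\ge-A$ by $h^{k-\frac32}v^2$ and integrating by parts gives
$$\Big(k-\frac32\Big)I\le A\int h^{k-\frac32}v^2+2I^{1/2}\Big(\int h^{k-\frac12}|\nabla v|^2\Big)^{1/2}.$$
Since $k\ge2$, $h\le C$ and $v\le1$, this yields
\begin{equation}\label{cacc}
I\le CJ .
\end{equation}
For every $\epsilon>0$,
$$\int vN^{-1/2}Vh^{k-2}|\nabla h|\le\frac{\epsilon I}N+\frac1\epsilon\int_{\{u>t\}}V^2h^{k-\frac32}.$$
The left side of \eqref{energy0} is at least $J/N$. By \eqref{cacc}, it absorbs the term $\epsilon I/N$ for a small $\epsilon$ under control. Also $f\le Ch^{k-\frac32}$. Define
$$\mu(t)=\int_{\{u>t\}}h^{k-\frac32}.$$
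By H\"older's inequality, \eqref{hbound} and \eqref{cz}, we conclude that for each $q>2$,
\begin{equation}\label{energy}
\frac JN+N^{\frac1{k-1}}\int h^{k-2}v\le C\int_{\{u>t\}}V^2h^{k-\frac32}\le C_q\,\mu(t)^{1-\frac2q}.
\end{equation}

\medskip
\emph{Step 3: the iteration.} Let $Z=h^{\frac{2k-1}4}v$. By \eqref{hbound} and \eqref{cacc},
$$\int\big(|\nabla Z|^2+Z^2\big)\le C(I+J)\le CJ .$$
With $\chi=m/(m-1)\in(1,2]$, the Sobolev inequality on $(M,g)$ and \eqref{energy} give
$$\int h^{(k-\frac12)\chi}v^{2\chi}\le C_qN^\chi\mu(t)^{(1-\frac2q)\chi},\qquad \int h^{k-2}v\le C_qN^{-\frac1{k-1}}\mu(t)^{1-\frac2q}.$$
We interpolate these bounds by H\"older's inequality, with weight $\theta=1/(4k)$ on the first and $1-\theta$ on the second. The resulting exponents of $h$ and $N$ satisfy
\begin{gather*}
\theta\chi\Big(k-\frac12\Big)+(1-\theta)(k-2)\le k-\frac32,\\
\theta\chi-\frac{1-\theta}{k-1}\le\frac1{2k}-\frac1k=-\frac1{2k}.
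\end{gather*}
Fix $q$ so large that $1+\delta:=(1-\frac2q)(1-\theta+\theta\chi)>1$, and let $\gamma=1-\theta+2\theta\chi$. Using $h\le C$ and $N\ge1$, we obtain for all $s>t\ge t_0$
$$(s-t)^\gamma\mu(s)\le\int h^{k-\frac32}v^\gamma\le CN^{-\frac1{2k}}\mu(t)^{1+\delta}.$$
The De Giorgi-Stampacchia lemma \cite[Chapter II, Lemma B.1]{ks} now gives $\mu(t_0+d)=0$, where
$$d^\gamma=2^{\gamma(1+\delta)/\delta}\,CN^{-\frac1{2k}}\mu(t_0)^\delta\le CN^{-\frac1{2k}} .$$
On the other hand $\mu(t)>0$ for every $t<1$, because $h>0$ and $\max u=1$. Hence $d\ge1-t_0$, and therefore $N\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{second} and $|\lambda_i|\le T$, it remains to bound the gradient. We use the Liouville theorem of Dinew and Ko\l odziej \cite{dk17}: a bounded Lipschitz $k$-subharmonic function on $\mathbb C^m$ with vanishing $k$-Hessian measure is constant. We recall their blow-up argument, to make clear that it involves no derivatives of $f$.

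Suppose that there are solutions $\phi_\nu$, with densities $f_\nu$ satisfying \eqref{cond} for the same $A$, such that
$$R_\nu=\sup_M|\nabla\phi_\nu|=|\nabla\phi_\nu|(x_\nu)\to\infty .$$
We may assume that $0\le\phi_\nu\le\Lambda$ and $x_\nu\to x$. In a chart with $g_{i\bar j}(x)=\delta_{ij}$, put $u_\nu(z)=\phi_\nu(x_\nu+z/R_\nu)$. By Proposition \ref{second}, these functions, their gradients and their complex Hessians are uniformly bounded. By the interior $W^{2,q}$ estimates, a subsequence converges in $C^1_{\rm loc}(\mathbb C^m)$ to a bounded Lipschitz function $u$ with $|\nabla u(0)|=1$.

On a fixed ball, the eigenvalues of the Euclidean complex Hessian of $u_\nu$ differ by $o(1)$ from $R_\nu^{-2}$ times the eigenvalues of $g+\partial\bar\partial\phi_\nu$. So for suitable $\epsilon_\nu\to0$, the functions $u_\nu+\epsilon_\nu|z|^2$ are $k$-subharmonic on this ball. Their $k$-Hessians equal $R_\nu^{-2k}f_\nu+o(1)$, which tends to zero by \eqref{hbound}. The Hessian measure is continuous under uniform convergence \cite{blocki05}. Thus $u$ is $k$-subharmonic with vanishing $k$-Hessian measure, and so is constant. This contradicts $|\nabla u(0)|=1$.
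\end{proof}

\section{The Degenerate Equation}

We now pass to densities that are merely nonnegative, and then show that the exponent in \eqref{cond} is optimal.

\begin{proof}[Proof of Theorem \ref{weak}]
For $\epsilon>0$, let $h_\epsilon=e^{\epsilon\Delta}h$ be the heat regularization of $h$. It is smooth and positive, and $\int h_\epsilon=\int h\le C$. The heat semigroup commutes with $\Delta$, preserves positivity and fixes constants, so $\Delta h_\epsilon\ge-A$. Green's formula gives $h_\epsilon\le C$. Since $h_\epsilon\to h$ in $L^1$, also $h_\epsilon^{k-1}\to f$ in $L^1$. Hence there are constants $c_\epsilon\to1$ such that $f_\epsilon=(c_\epsilon h_\epsilon)^{k-1}$ has integral $\binom mk\Vol(M)$.

By the theorems of Yau \cite{yau} for $k=m$ and of Dinew and Ko\l odziej \cite{dk17} for $k<m$, equation \eqref{eq} with density $f_\epsilon$ has a smooth admissible solution $\phi_\epsilon$ with $\inf\phi_\epsilon=0$. For small $\epsilon$, Theorem \ref{main} applies with $2A$ in place of $A$. Along a subsequence, $\phi_\epsilon\to\phi$ in $C^1$ and weakly in every $W^{2,q}$, and the forms $\omega'_\epsilon=\omega+\sqrt{-1}\,\partial\bar\partial\phi_\epsilon$ converge weakly-$*$ in $L^\infty$ to $\omega'=\omega+\sqrt{-1}\,\partial\bar\partial\phi$. The estimate passes to the limit. The Hermitian matrices with eigenvalues in $\overline\Gamma_k$ form a closed convex set, so $\lambda\in\overline\Gamma_k$ almost everywhere.

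Finally, $\partial\bar\partial\psi\wedge S=\partial\bar\partial(\psi S)$ whenever $\psi\in W^{2,q}$ and $S$ is a bounded closed $(r,r)$-form. Since $\phi_\epsilon\to\phi$ uniformly, induction on $r$ shows that $(\omega_\epsilon')^r\to(\omega')^r$ weakly-$*$. Taking $r=k$ and wedging with $\omega^{m-k}$ gives $\sigma_k(\lambda)=f$ almost everywhere.
\end{proof}

The optimality of the exponent is due to Dinew, Pli\'s and Zhang \cite{dpz}, who build on examples of Wang and Pli\'s. In our one-sided setting it has the following short proof by anisotropic scaling.

\begin{prop}\label{sharp}
Let $\alpha>1/(k-1)$, and let $M=(\mathbb C/4\mathbb Z[i])^m$ with its flat metric. There is a sequence of smooth admissible functions for which $\sup f$ and $-\inf\Delta f^\alpha$ stay bounded, while $\sup\Delta\phi\to\infty$.
\end{prop}

\begin{proof}
Choose a function $\rho\ge0$ on $\mathbb C/4\mathbb Z[i]$ with average $1$ that vanishes on the unit disc, such that $\rho$ and $\rho^\alpha$ are smooth. Solve $\tau_{z\bar z}=\rho-1$. For $0<\epsilon<1$, let $\phi^0=(1-\epsilon)\sum_{j\ge2}\tau(z^j)$. The corresponding eigenvalues are $1$ and $\epsilon+(1-\epsilon)\rho(z^j)$, $j\ge2$.

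As a function of one variable $z^j$, the density of $\phi^0$ has the form $f_0=r+s\rho(z^j)$, with $r>0$ and $s\ge0$ uniformly bounded. Thus $f_0^\alpha$ is a convex nondecreasing function, with uniformly bounded derivative, of $\rho$ if $\alpha\ge1$ and of $\rho^\alpha$ if $\alpha<1$. So $\Delta f_0^\alpha$ is bounded below independently of $\epsilon$.

Given a small $\eta>0$, let $U$ be a regularized maximum of
$$|z|^2\qquad\text{and}\qquad\tfrac14+\tfrac12|z|^2+\tfrac18(|z|^2+\eta^2)^{1/2}.$$
Then $U$ is smooth and strictly plurisubharmonic, $W=U-|z|^2$ has compact support in the unit ball, and $U_{1\bar1}(0)\ge1/(16\eta)$. Put
$$\phi=\phi^0+\epsilon W(z_\epsilon),\qquad z_\epsilon=(z^1/\sqrt\epsilon,z^2,\dots,z^m).$$
Outside the unit ball, $\phi=\phi^0$. Inside it, $g'$ is the complex Hessian of $\epsilon U(z_\epsilon)$, and
$$f=\epsilon^{k-1}(P_1+\epsilon P_2)(z_\epsilon).$$
Here $P_1>0$ is the sum of the principal $k\times k$ minors of $(U_{i\bar j})$ that contain the index $1$, and $P_2\geq 0$ is the sum of the others. Both are constant outside a compact set. Hence $f\le C_\eta\epsilon^{k-1}$ and $|\Delta f^\alpha|\le C_\eta\epsilon^{\alpha(k-1)-1}$ on the unit ball. Both bounds are at most $1$ once $\epsilon$ is small in terms of $\eta$. Since $m+\Delta\phi(0)\ge1/(16\eta)$, letting $\eta\to0$ finishes the proof.
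\end{proof}

\end{document}
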